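\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Ruelle's dimension threshold for steady currents\\ between interacting quantum reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruelle predicted that two infinite interacting reservoirs in contact sustain a steady current in dimension $d\geq3$, and equilibrate when $d\leq2$. We prove this dichotomy for the spin current at infinite temperature in a class of closed quantum systems with a time-independent, finite-range Hamiltonian. Each reservoir is an interacting spin system on $\Z^d$, such as the XXZ model, with a fast free fermion chain attached to every site. The magnetization transferred up to time $T$ is of exact order $\sqrt T$, $T/\log T$ and $T$ for $d=1$, $d=2$ and $d\geq3$ respectively. No noise is added and no scaling limit is taken. The proof bounds all local gradients and currents by the entropy radiated into the chains.
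\end{abstract}

\section{Introduction}

Prepare two infinite quantum spin systems in different equilibrium states and join them at one point. Ruelle \cite{Ru00,Ru01} defined the steady states of the coupled system as limits of time averages, and showed that their entropy production is non-negative. In \cite{Ru01} he posed the problem of proving that it is non-zero. For reservoirs on $\Z^d$ he expected this to require $d\geq3$, the steady state being an equilibrium state when $d\leq2$. The threshold is that of transience for diffusion, so the prediction involves both an upper and a lower bound on transport.

Strict positivity is known for ideal Fermi reservoirs \cite{JP02,FMU} and for the XY chain \cite{AP}. Transport in these reservoirs is ballistic, and the threshold does not appear. Steady currents driven from infinity in transient geometries are known for stochastic dynamics with a special structure: symmetric exclusion \cite[Chapter VIII]{Lig} and Ginzburg--Landau models \cite{CGP,DMP}. For Hamiltonian dynamics, the closest result we know is that of De Roeck, Fr\"ohlich and Pizzo \cite{DFP}, who prove diffusion for a \emph{single} particle weakly coupled to an independent field at each site.

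We use the same geometry as \cite{DFP}, with a positive density of interacting particles and with lattice chains as the fields. The chains carry no magnetization, which can only move along $\Z^d$. Our main result is that this system has Ruelle's threshold, with matching bounds on the transferred magnetization in each dimension. To our knowledge, the dichotomy had not been established for any finite-range Hamiltonian. Remark~\ref{r:scope} says which parts of Ruelle's question remain open.

As in the method of Holley and Stroock \cite{HS}, we compare the total entropy production with a sum of local terms that measure the distance from equilibrium. A unitary evolution has no Dirichlet form to supply these terms. The substitute is Lemma~\ref{l:key}, which bounds the expectations of local commutators, in space-time $L^2$ norm, by the entropy produced. We prove it in Section~\ref{s:key}, by erasing the emitted wave packets one at a time and then recovering the spin observables from the incoming and outgoing fields. Gradients and currents are both commutators, and this gives the theorem in Section~\ref{s:proof}. Section~\ref{s:facts} contains the facts about the dynamics that we need.

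\section{Model and result}

\subsection{Notations and definitions}

Let $V=V_1\sqcup V_2$ be the graph formed by two copies of $\Z^d$ and one extra edge joining their origins $o_1,o_2$. We write $x\sim y$ for neighbours, $\dist$ for the graph distance and $\mathsf B(x,r)$ for balls.

Each $x\in V$ carries a spin $1/2$, with raising and lowering operators $S_x^\pm$ and occupation number $n_x=S_x^+S_x^-$. We label the joint eigenvectors of the $n_x$ by configurations $\eta$ with values in $\{0,1\}$, and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Each $x$ also carries a chain of fermions $(c_{x,k})_{k\in\Z}$. The algebra of observables $\cA$ is the tensor product of the spin algebra and the CAR algebra over $\ell^2(V\times\Z)$. We denote the normalized trace by $\tr$.

An observable is \emph{homogeneous} if it is even or odd in the fermions. For homogeneous $A,B$, the graded commutator $[A,B]_\pm$ is $AB+BA$ if both are odd, and $AB-BA$ otherwise. Scalar products are antilinear in the first argument. For $v\in\ell^2(\Z)$ put $c_x(v)=\sum_k\overline{v(k)}c_{x,k}$ and $\varphi_x(v)=c_x(v)+c_x^*(v)$. The map $\varphi_x$ is real-linear, and
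\begin{equation}\label{e:car}
[\varphi_x(v),\varphi_y(v')]_\pm=2\,\mathbf 1_{x=y}\operatorname{Re}\langle v,v'\rangle,\qquad\text{so that}\quad\varphi_x(v)^2=\|v\|^2 .
\end{equation}
Let $\cA_{x,r}$ be the matrix algebra generated by the spins in $\mathsf B(x,r)$ and the fermions in $\mathsf B(x,r)\times[-r,r]$. An observable is \emph{local} if it lies in some $\cA_{x,r}$. It is \emph{neutral} if it commutes with $\sum_yn_y$.

The Hamiltonian is
\begin{equation}\label{e:H}
H=\sum_{X\subset V}\Phi_X+\kappa\sum_{x}n_x\,c_x^*(f)c_x(f)+\frac W2\sum_{x,k}\big(c_{x,k}^*c_{x,k+1}+c_{x,k+1}^*c_{x,k}\big),
\end{equation}
where $\Phi_X$ is a self-adjoint operator on the spins in $X$. Throughout, $p=d+2$ and $q=3p+3$.

\begin{assumption}\label{ass}
There are $R\geq1$ and $a>0$ such that the following hold.
\begin{itemize}
\item The $\Phi_X$ are neutral and uniformly bounded, and they vanish when $\operatorname{diam}X>R$.
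\item If $x\sim y$ and $\eta(x)\neq\eta(y)$, then $\big|\sum_{X\ni x,y}\langle\eta^{x,y}|\Phi_X|\eta\rangle\big|\geq a$.
\item $\kappa\in\R\setminus\{0\}$, and $f\in\ell^2(\Z)$ is a unit vector whose Fourier transform is $\sin^{2q}\theta$ times a trigonometric polynomial.
\end{itemize}
\end{assumption}

The first two conditions hold for the XXZ model with any anisotropy and any bounded longitudinal field. Translation invariance is not required. The third says that $f$ has finite support and couples only weakly to the slow modes at the band edges. A Jordan--Wigner transformation along each chain turns \eqref{e:H} into a finite-range spin Hamiltonian.

We write $\alpha_t$ for the Heisenberg dynamics generated by $H$. For $\rho\in[0,1]$, let $\omega^\rho$ be the product state in which each spin is diagonal with $\omega^\rho(n_x)=\rho$ and the fermions are in the tracial state. These are the equilibrium states at infinite temperature, and they are $\alpha_t$-invariant.

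Fix $\lambda_1>\lambda_2$, and set $\lambda=\lambda_1-\lambda_2$ and $\rho_i=(1+e^{-\lambda_i})^{-1}$. The initial state $\omega$ is the product state equal to $\omega^{\rho_i}$ on $V_i$. We write $\omega_t=\omega\circ\alpha_t$ and $\varrho_t(x)=\omega_t(n_x)$. The current out of $V_1$, the magnetization transferred and the entropy produced are
\[
J=-\ii\sum_X\Big[\Phi_X,\sum_{y\in X\cap V_1}n_y\Big],\qquad Q(T)=\int_0^T\omega_t(J)\,dt,\qquad\Sigma(T)=\lambda\,Q(T).
\]
Only the sets $X$ meeting both reservoirs contribute to $J$, so $J$ is local.

\begin{definition}
A \emph{steady state} is a weak$^*$ limit point $\omega_+$ of $T^{-1}\int_0^T\omega_t\,dt$ as $T\to\infty$. Its \emph{entropy production} is $e(\omega_+)=\lambda\,\omega_+(J)$.
\end{definition}

Steady states exist by compactness, and they are $\alpha_t$-invariant.

\subsection{Main result}

Let $k_1(T)=\sqrt T$, $k_2(T)=T/\log(1+T)$, and $k_d(T)=T$ for $d\geq3$.

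\begin{theorem}\label{t:main}
Under Assumption~\ref{ass}, there is $W_0$, independent of $\lambda_1,\lambda_2$, such that the following holds for every $W\geq W_0$. There is $C$, depending only on $H$ and on an upper bound for $|\lambda_1|,|\lambda_2|$, such that
\begin{equation}\label{e:main}
C^{-1}\lambda\,k_d(T)\leq Q(T)\leq C\lambda\,k_d(T)\qquad\text{for all }T\geq1 .
\end{equation}
Moreover, let $\omega_+$ be any steady state.
\begin{enumerate}
\item If $d\geq3$, then $e(\omega_+)\geq\lambda^2/C>0$. For a local observable $A$ of reservoir $i$, with translates $A_x$ in $V_i$, we have $\omega_+(A_x)\to\omega^{\rho_i}(A)$ as $x\to\infty$.
\item If $d\leq2$, then $e(\omega_+)=0$, and $\omega_+=\int\omega^\rho\,\pi(d\rho)$ for a probability measure $\pi$ on $[0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:scope}
Ruelle asked his question for heat flowing between reservoirs at finite temperatures, with one finite spin per site of $\Z^d$. We do not settle that version: the proof uses both the free chains and the tracial property of their state. For $d\leq2$ he also expected the limiting equilibrium to lie between those of the reservoirs. We do not identify $\pi$.
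\end{remark}

\section{Facts about the dynamics and the chains}\label{s:facts}

Let $\Lambda\subset V$ be the union of the two cubes $[-L,L]^d$, with $L$ large. Distances in $\Lambda$ agree with those in $V$. To define the system in $\Lambda$, we keep the terms of \eqref{e:H} indexed by $X\subset\Lambda$ and $x\in\Lambda$; the chains remain infinite. On each edge of $\Lambda$ within distance $R$ of $V\setminus\Lambda$ we add $b(S_x^+S_y^-+S_y^+S_x^-)$, where $b=a+\sup_x\sum_{X\ni x}\|\Phi_X\|$. Assumption~\ref{ass} then holds in $\Lambda$, uniformly in $L$.

Let $h$ be the operator on $\ell^2(\Z)$ with Fourier multiplier $\cos\theta$. The dynamics in $\Lambda$ is a bounded perturbation of the free evolution $\varphi_x(v)\mapsto\varphi_x(e^{\ii tWh}v)$, and it preserves the trace.

We use the Lieb--Robinson bound in the following form. Let $A,B$ be homogeneous and supported on the spins and chains of $X$ and $Y$ respectively. Then
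\begin{equation}\label{e:LR}
\|[\alpha_t(A),B]_\pm\|\leq C|X|\,\|A\|\,\|B\|\,e^{C|t|-\dist(X,Y)},
\end{equation}
with $C$ independent of $W$ and $\Lambda$. See \cite{NSY} for the graded version. The constant does not involve $W$ because the terms attached to a single $x$ are removed by passing to the interaction picture \cite{NRSS}. By the same estimate, the dynamics in $\Lambda$ converges in norm on local observables as $L\to\infty$, locally uniformly in time, and the boundary terms do not affect the limit. This limit is $\alpha_t$.

\begin{lemma}\label{l:facts}
The following hold in $\Lambda$, with constants independent of $W$ and $\Lambda$.
\begin{enumerate}
\item If $v_t=e^{-\ii tWh}v$, then
\begin{equation}\label{e:field}
\frac d{dt}\alpha_t\big(\varphi_x(v_t)\big)=\kappa\,\alpha_t\big(n_x\,\varphi_x(\ii\langle f,v_t\rangle f)\big).
\end{equation}
\item If $v$ is supported in $[-r,r]$, then $|\langle v,e^{\ii sh}f\rangle|\leq C_r\|v\|(1+|s|)^{-q}$. In particular, $\Gamma(s):=\langle f,e^{-\ii sh}f\rangle$ satisfies $\Gamma(0)=1$ and $|\Gamma(s)|\leq C(1+|s|)^{-q}$.
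\item A neutral spin operator $B$ on $\mathsf B(x,r)$ is a linear combination, with coefficients bounded by $\|B\|$, of at most $C_r$ products of at most $C_r$ factors. Each factor is $n_y$, $1-n_y$ or $S_y^+S_{y'}^-$, with $y\sim y'$ in $\mathsf B(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, the derivative of $v_t$ cancels the free evolution, and $\ii[c_x^*(f)c_x(f),\varphi_x(v)]=\varphi_x(\ii\langle f,v\rangle f)$. All other terms of $H$ commute with $\varphi_x(v)$.

For the second, the scalar product has the form $\int_0^{2\pi}e^{\ii s\cos\theta}P(\theta)\sin^{2q}\theta\,d\theta$, where $P$ is a trigonometric polynomial. An integration by parts gains a factor $1/s$ and costs two powers of $\sin\theta$. We can do this $q$ times.

For the third, $B$ is a combination of matrix units $|\eta'\rangle\langle\eta|$, where $\eta$ and $\eta'$ have the same number of particles. The ball is connected, so a sequence of nearest-neighbour jumps leads from $\eta$ to $\eta'$. The matrix unit is the product of the corresponding operators $S^+_yS^-_{y'}$ with the projection onto $\eta$.
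\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The theorem rests on the following estimates, whose proof is postponed to Section~\ref{s:key}.

\begin{lemma}\label{l:key}
For all $t\geq0$,
\begin{equation}\label{e:l2}
2\sum_x\big(\varrho_t(x)-\varrho_0(x)\big)^2\leq\Sigma(t).
\end{equation}
There is $W_0$ such that, for $W\geq W_0$, $r\geq1$ and $T\geq1$,
\begin{equation}\label{e:key}
\sum_x\int_0^T\big|\omega_t([B_x,A_x])\big|^2\,dt\leq C_rW^3\,\Sigma(T)
\end{equation}
whenever $A_x,B_x\in\cA_{x,r}$ have norm at most $1$ and the $B_x$ are neutral. Neither $W_0$ nor $C_r$ depends on $\lambda_1,\lambda_2$.
\end{lemma}

Fix $W\geq W_0$. In this section, constants may depend on $W$ and on an upper bound for $|\lambda_1|,|\lambda_2|$. For $\chi:V\to\R$ let $\cE(\chi)=\sum(\chi(x)-\chi(y))^2$, the sum being over edges, and define
\[
\cC(T)=\inf_{\psi\in\ell^2(V)}\big\{T\,\cE(\mathbf 1_{V_1}-\psi)+\|\psi\|_2^2\big\}.
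\]
Let $g_T=(T^{-1}-\Delta)^{-1}(0,0)$, where $\Delta$ is the Laplacian of $\Z^d$. Minimizing first with $s_i=\psi(o_i)$ fixed gives
\[
\cC(T)=T\min_{s_1,s_2}\Big\{(1-s_1+s_2)^2+\frac{s_1^2+s_2^2}{g_T}\Big\}=\frac T{1+2g_T}.
\]
For $T\geq1$, the Fourier integral for $g_T$ is of order $\sqrt T$, $\log(1+T)$ and $1$ when $d=1$, $d=2$ and $d\geq3$. Hence $\cC(T)$ is of order $k_d(T)$.

\medskip
\noindent\emph{Upper bound.}
Let $\psi$ have finite support and put $\chi=\mathbf 1_{V_1}-\psi$. Choose a point $x_X$ in each $X$. Since $\Phi_X$ is neutral,
\[
Q(T)=-\ii\int_0^T\sum_X\sum_{y\in X}\big(\chi(y)-\chi(x_X)\big)\,\omega_t([\Phi_X,n_y])\,dt-\sum_x\psi(x)\big(\varrho_T(x)-\varrho_0(x)\big).
\]
The sum of $(\chi(y)-\chi(x_X))^2$ over $y\in X$ and $\operatorname{diam}X\leq R$ is at most $C\cE(\chi)$. Apply Cauchy--Schwarz and Lemma~\ref{l:key}, and optimize over $\psi$. This gives $Q(T)^2\leq C\,\cC(T)\Sigma(T)$. Since $\Sigma=\lambda Q\geq0$,
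\begin{equation}\label{e:upper}
Q(T)\leq C\lambda\,\cC(T).
\end{equation}
For $t\leq1$, the same computation with $\psi=0$ gives $Q(t)^2\leq C\Sigma(1)\leq C\lambda^2$. As $\cC$ is increasing, we get $\Sigma(t)\leq C\lambda^2\cC(T)$ for all $t\leq T$.

\medskip
\noindent\emph{Lower bound.}
Let $\bar\varrho=T^{-1}\int_0^T\varrho_t\,dt$ and $\psi=(\varrho_0-\bar\varrho)/(\rho_1-\rho_2)$. Since $\rho_1-\rho_2\geq\lambda/C$, the last bound and \eqref{e:l2} give $\|\psi\|_2^2\leq C\,\cC(T)$. Next, gradients are commutators:
\[
n_x-n_y=[S_x^+S_y^-,\,S_y^+S_x^-].
\]
Therefore \eqref{e:key} and convexity give
\[
T\,\cE(\mathbf 1_{V_1}-\psi)=\frac{T\,\cE(\bar\varrho)}{(\rho_1-\rho_2)^2}\leq\frac{C\,Q(T)}\lambda .
\]
Using $\psi$ as a test function at time $NT$, with $N\geq1$, we obtain
\[
\cC(NT)\leq CN\,Q(T)/\lambda+C\,\cC(T).
\]
In every dimension $\cC(NT)\geq C^{-1}\sqrt N\,\cC(T)$. A large fixed $N$ thus yields $Q(T)\geq C^{-1}\lambda\,\cC(T)$. Together with \eqref{e:upper}, this proves \eqref{e:main}. Dividing by $T$ gives both statements about $e(\omega_+)$.

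\medskip
\noindent\emph{Steady states for $d\geq3$.}
All the states involved are invariant under the rotations generated by $\sum_yn_y$, so we may take $A$ neutral and self-adjoint. For $x\sim y$ in $V_i$ we have $A_y=UA_xU^*$, where $U\in\cA_{x,r}$ is a neutral unitary permuting spins and fermion sites, and $r$ depends only on $A$. Hence $A_y-A_x=[U,A_xU^*]$. By \eqref{e:key} and \eqref{e:upper}, the function
\[
F_T(x)=\frac1T\int_0^T\omega_t(A_x)\,dt-\omega^{\rho_i}(A),\qquad x\in V_i,
\]
has gradient bounded in $\ell^2$, uniformly in $T$. For fixed $T$ it vanishes at infinity, by the Lieb--Robinson bound and the invariance of $\omega^{\rho_i}$. The Sobolev inequality $\|F\|_{2d/(d-2)}\leq C\|\nabla F\|_2$ on $\Z^d$ therefore applies. By Fatou's lemma, $\omega_+(A_x)-\omega^{\rho_i}(A)$ belongs to $\ell^{2d/(d-2)}$, so it tends to $0$.

\medskip
\noindent\emph{Steady states for $d\leq2$.}
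Now $\Sigma(T)/T\to0$, so \eqref{e:key} gives $\omega_+([B,A])=0$ for all local $A$ and all neutral local $B$. Thus $\omega_+$ is invariant under conjugation by every neutral local unitary. Averaging over the unitaries of finitely many fermion sites shows that $\omega_+$ is the product of a spin state with the trace. The unitaries $e^{\ii\theta n_x}$ show that this spin state is diagonal, so it is a probability measure on $\{0,1\}^V$. Permutations of spins show that the measure is exchangeable, and de Finetti's theorem completes the proof.\qed

\section{Proof of the entropy bounds (Lemma~\ref{l:key})}\label{s:key}

It suffices to prove the lemma in $\Lambda$, uniformly in $L$, since we can then let $L\to\infty$ and use Fatou's lemma. From now on everything refers to the system in $\Lambda$. We assume $W\geq2$. \emph{In this section, constants do not depend on $W$, $T$, $\Lambda$, $\lambda_1$ or $\lambda_2$.}

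For positive invertible $D,D'$ of trace one, let $S(D|D')=\tr D(\log D-\log D')$. We use two standard facts \cite{OP}. Relative entropy decreases under restriction to a subalgebra, and it satisfies Pinsker's inequality $S(D|D')\geq\frac12\|D-D'\|_1^2$, where $\|X\|_1=\tr|X|$.

We have $\omega=\tr(D_0\,\cdot)$ with $D_0$ proportional to $\exp(\lambda_1N_1+\lambda_2N_2)$, where $N_i=\sum_{x\in V_i\cap\Lambda}n_x$. Since $N_1+N_2$ is conserved, we get the entropy balance (compare \cite{JP01})
\begin{equation}\label{e:balance}
S\big(\alpha_{-t}(D_0)\,|\,D_0\big)=S\big(D_0\,|\,\alpha_t(D_0)\big)=\Sigma(t).
\end{equation}
Here $\alpha_{-t}(D_0)$ is the density of $\omega_t$. Restrict to the algebra generated by the $n_x$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the one-site marginals. Pinsker's inequality at each site then gives \eqref{e:l2}.

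We turn to \eqref{e:key}, and fix $T\geq1$. For $z=(x,t)$ and $z'=(x',t')$ in $\Lambda\times[0,T]$, write
\[
\langle z-z'\rangle=1+\dist(x,x')+|t-t'|,\qquad\text{so that}\quad\langle z-z''\rangle\leq\langle z-z'\rangle\langle z'-z''\rangle .
\]

\subsection{Erasing the outgoing packets}

List the points of $\Lambda\times(W^{-1}\Z\cap[0,T])$ as $z_j=(x_j,t_j)$, $1\leq j\leq m$, with $t_j$ non-decreasing. Define
\[
\gamma_j(t)=\alpha_t\big(\varphi_{x_j}(e^{-\ii(t-t_j)Wh}f)\big),\qquad\gamma_j=\gamma_j(T).
\]
This is the field of a wave packet that meets the spin $x_j$ at time $t_j$. By \eqref{e:field},
\begin{equation}\label{e:inout}
\gamma_j=\gamma_j(t)+\kappa\int_t^T\alpha_s\Big(n_{x_j}\,\varphi_{x_j}\big(\ii\Gamma(W(s-t_j))f\big)\Big)\,ds .
\end{equation}

Each $\gamma_j$ is a self-adjoint unitary that commutes with $\alpha_T(D_0)$. Put $E_jX=\frac12(X+\gamma_jX\gamma_j)$. Then $E_j^2=E_j$ and $\tr(E_j(X)Y)=\tr(XE_j(Y))$. Define $D_j=E_jD_{j-1}$ for $1\leq j\leq m$. Since $E_j$ fixes $\log D_j$,
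\[
S(D_{j-1}|D_j)=\tr D_{j-1}\log D_{j-1}-\tr D_j\log D_j .
\]
Since $S(D_m|\alpha_T(D_0))\geq0$ and every $E_j$ fixes $\log\alpha_T(D_0)$,
\[
\tr D_m\log D_m\geq\tr D_m\log\alpha_T(D_0)=\tr D_0\log\alpha_T(D_0).
\]
Summing over $j$, and using \eqref{e:balance} and Pinsker's inequality, we get
\begin{equation}\label{e:budget}
\sum_j\|D_{j-1}-D_j\|_1^2\leq2\Sigma(T).
\end{equation}
Fix numbers $\delta_j>\|D_{j-1}-D_j\|_1$. We let them decrease to these values at the end.

For homogeneous $A$, let $\partial_jA=[\gamma_j,A]_\pm$. Then $\|\partial_j(AB)\|\leq\|\partial_jA\|\|B\|+\|A\|\|\partial_jB\|$. For $z=(x,t)$, set
\[
w_j(t)=\big(1+(t_j-t)_+\big)^{-p},\qquad M(z)=\sum_j\frac{\delta_j}{\langle z-z_j\rangle^{p}},
\]
and for homogeneous $A,B$ define
\begin{align*}
\cL_z(A)&=M(z)\|A\|+\sum_j\delta_j\,w_j(t)\,\|\partial_jA\|,\\
|B|_z&=\|B\|+\max_j\ \langle z-z_j\rangle^p\,w_j(t)\,\|\partial_jB\|,\\
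K_z(B)&=\sup\big\{|\omega([B,A])|\ :\ A\text{ homogeneous},\ \cL_z(A)\leq1\big\}.
\end{align*}
The number $M(z)$ measures the entropy radiated near $z$, and our goal is to bound $K_z$ on neutral observables located near $z$. On each parity, all three quantities are norm-continuous seminorms, so the triangle inequality applies to integrals.

The product rule for $\partial_j$ gives $|BB'|_z\leq|B|_z|B'|_z$. It also shows that $\cL_z(BA)$ and $\cL_z(AB)$ are at most $|B|_z\cL_z(A)$. Since $[BB',A]=[B,B'A]+[B',AB]$, we obtain
\begin{equation}\label{e:leibniz}
K_z(BB')\leq K_z(B)\,|B'|_z+|B|_z\,K_z(B').
\end{equation}
Replacing $z$ by $z'$ changes each of $w_j(t)$ and $\langle z-z_j\rangle^p$ by a factor at most $\langle z-z'\rangle^p$. Hence
\begin{equation}\label{e:move}
K_z(B)\leq\langle z-z'\rangle^{p}K_{z'}(B),\qquad|B|_z\leq\langle z-z'\rangle^{2p}|B|_{z'} .
\end{equation}

\begin{lemma}\label{l:norms}
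\begin{enumerate}
\item $K_z(\varphi_y(v))=0$ for all $z$, $y$ and $v$.
\item $K_{z_l}(\gamma_l)\leq C$ for all $l$.
\item $|\alpha_t(B)|_{(x,t)}\leq C_r\|B\|$ for all homogeneous $B\in\cA_{x,r}$ and all $t\in[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point holds because $D_0$ commutes with the fermions.

For the second we use the telescoping behind Marton's transport inequality \cite{Mar} and its quantum version \cite{DMTL}. Let $X=[\gamma_l,A]$. If $A$ is even, then $X$ is odd and $\omega(X)=0$. So let $A$ be odd. Then $X$ is even and $\|X-E_jX\|=\frac12\|\partial_jX\|$. We have $\gamma_lX\gamma_l=-X$, so $\tr(D_lX)=0$. Since $E_j(D_{j-1}-D_j)=0$,
\[
|\omega(X)|=\Big|\sum_{j\leq l}\tr\big((D_{j-1}-D_j)(X-E_jX)\big)\Big|\leq\sum_{j\leq l}\delta_j\big(\|\partial_jA\|+\|A\|\,\|\partial_j\gamma_l\|\big).
\]
For $j\leq l$ we have $w_j(t_l)=1$. By \eqref{e:car},
\[
\|\partial_j\gamma_l\|\leq2\,\mathbf 1_{x_j=x_l}|\Gamma(W(t_l-t_j))|\leq C\langle z_l-z_j\rangle^{-p}.
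\]
Thus $|\omega(X)|\leq C\cL_{z_l}(A)$.

For the third point, let $z=(x,t)$ and $\|B\|=1$, and insert \eqref{e:inout} into $\partial_j\alpha_t(B)$. In the term $\gamma_j(t)$, only the part of the packet lying in $[-r,r]$ contributes, and only if $x_j\in\mathsf B(x,r)$. By Lemma~\ref{l:facts}(2), this term contributes at most $C_r\langle z-z_j\rangle^{-p}$. Let $\ell=\dist(x,x_j)$. By \eqref{e:LR}, the integral contributes at most
\[
C_r\int_t^T|\Gamma(W(s-t_j))|\,\min\big(1,e^{C(s-t)-\ell}\big)\,ds\leq C_r\int_t^T|\Gamma(W(s-t_j))|\Big(\frac{1+s-t}{1+s-t+\ell}\Big)^pds .
\]
For $s\geq t$ we have
\[
1+s-t\leq\big(1+(t_j-t)_+\big)(1+|s-t_j|),\qquad\langle z-z_j\rangle\leq(1+s-t+\ell)(1+|s-t_j|).
\]
The contribution is therefore at most
\[
\frac{C_r}{w_j(t)\,\langle z-z_j\rangle^{p}}\int_\R(1+|s|)^{2p}\,|\Gamma(Ws)|\,ds ,
\]
and the last integral is bounded uniformly in $W$.
\end{proof}

\subsection{Recovering the spins from the fields}

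Lemma~\ref{l:norms} controls the incoming and the outgoing fields. We now express the other observables through them, in the spirit of asymptotic completeness for quantum Markov chains \cite{KM}. The expressions will only be approximate, but \eqref{e:leibniz} lets us absorb the errors.

Call \emph{generators at $z=(x,t)$} the operators
\[
\alpha_t(n_x),\qquad\alpha_t(S_x^+S_y^-)\quad(y\sim x),\qquad\alpha_t(\varphi_x(\xi f))\quad(\xi\in\mathbb C,\ |\xi|=1).
\]
Let $K$ be the supremum of $K_z(G)$ over all $z$ and all generators $G$ at $z$. It is finite because $\inf_zM(z)>0$. Let $K'\leq K$ be the supremum over the generators of the first kind. By Lemma~\ref{l:facts}(3), Lemma~\ref{l:norms}(3), \eqref{e:leibniz} and \eqref{e:move},
\begin{equation}\label{e:poly}
K_{(x,t)}(\alpha_t(B))\leq C_r\|B\|\,K\qquad\text{for every neutral spin operator $B$ on }\mathsf B(x,r).
\end{equation}
This applies in particular to $\dot n_x:=\ii\sum_{X\ni x}[\Phi_X,n_x]$, which satisfies $\frac d{dt}\alpha_t(n_x)=\alpha_t(\dot n_x)$. We bound the three kinds of generators in turn, at a fixed point $z=(x,t)$.

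\medskip
\noindent\emph{Fields.}
Let $v$ be supported in $[-r,r]$. By \eqref{e:field}, $\alpha_t(\varphi_x(v))=\varphi_x(e^{\ii tWh}v)+Y_t(v)$, where
\[
Y_t(v)=\kappa\int_0^t\alpha_s\Big(n_x\,\varphi_x\big(\ii\langle f,e^{\ii(t-s)Wh}v\rangle f\big)\Big)\,ds .
\]
The integrand is a product of two generators at $(x,s)$, times a number bounded by $C_r\|v\|(1+W(t-s))^{-q}$. Since $q>2p+1$, \eqref{e:leibniz} and \eqref{e:move} give
\begin{equation}\label{e:Y}
|Y_t(v)|_z\leq C_r\|v\|/W,\qquad K_z\big(\alpha_t(\varphi_x(v))\big)=K_z(Y_t(v))\leq C_r\|v\|\,K/W .
\end{equation}
The equality comes from Lemma~\ref{l:norms}(1).

\medskip
\noindent\emph{Occupation numbers.}
Choose $j$ with $x_j=x$ and $|t-t_j|\leq1/W$. Put
\[
\xi_s=\ii\Gamma(W(s-t_j)),\qquad F_s=\varphi_x(\xi_se^{\ii sWh}f),\qquad u=\int_0^T\xi_s\,e^{\ii sWh}f\,ds .
\]
Then $\alpha_s(\varphi_x(\xi_sf))=F_s+Y_s(\xi_sf)$ and $\int_0^TF_s\,ds=\varphi_x(u)$. So \eqref{e:inout}, started from time $0$, reads
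\begin{equation}\label{e:read}
\frac{\gamma_j-\gamma_j(0)}\kappa=\alpha_t(n_x)\,\varphi_x(u)+\int_0^T\Big\{\big(\alpha_s(n_x)-\alpha_t(n_x)\big)F_s+\alpha_s(n_x)\,Y_s(\xi_sf)\Big\}\,ds .
\end{equation}
By Lemma~\ref{l:norms}(1)--(2) and \eqref{e:move}, the left-hand side has $K_z\leq C$. Also $K_z(F_s)=0$. Lemma~\ref{l:norms}(3), together with \eqref{e:move}, \eqref{e:poly} and \eqref{e:Y}, gives
\begin{align*}
|F_s|_z&\leq C|\xi_s|\,(1+|s-t|)^{2p},\\
K_z\big(\alpha_s(n_x)-\alpha_t(n_x)\big)&\leq C|s-t|\,(1+|s-t|)^{p}K,\\
K_z\big(\alpha_s(n_x)Y_s(\xi_sf)\big)&\leq C|\xi_s|\,(1+|s-t|)^pK/W .
\end{align*}
We have $|\xi_s|\leq C(1+W|s-t|)^{-q}$ and $q=3p+3$. Hence the integral in \eqref{e:read} has $K_z$ at most
\[
CK\int_\R(1+W|s|)^{-q}(1+|s|)^{3p}\big(|s|+W^{-1}\big)\,ds\leq CK/W^2 .
\]
We conclude that
\[
K_z\big(\alpha_t(n_x)\varphi_x(u)\big)\leq C+CK/W^2,\qquad|\varphi_x(u)|_z\leq C/W .
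\]
The vector $u$ is not too small. Indeed, $\Gamma$ is continuous with $\Gamma(0)=1$, $t_j\in[0,T]$ and $WT\geq2$, so
\[
\|u\|\geq|\langle e^{\ii t_jWh}f,u\rangle|=\int_0^T|\Gamma(W(s-t_j))|^2\,ds\geq\frac1{CW}.
\]
By \eqref{e:car}, $\alpha_t(n_x)=\|u\|^{-2}\big(\alpha_t(n_x)\varphi_x(u)\big)\varphi_x(u)$. Since $K_z(\varphi_x(u))=0$, \eqref{e:leibniz} yields
\begin{equation}\label{e:n}
K'\leq CW+CK/W .
\end{equation}

\medskip
\noindent\emph{Jumps.}
The second derivative of $\alpha_s(n_x)$ is $\alpha_s(\ddot n_x)$, where
\[
\ddot n_x=\ii\sum_X[\Phi_X,\dot n_x]+\ii\kappa\sum_y[n_y,\dot n_x]\,c_y^*(f)c_y(f).
\]
This operator does not involve $W$. Since $c_y^*(f)c_y(f)=\frac12\big(1+\ii\varphi_y(f)\varphi_y(\ii f)\big)$, we have $K_z(\alpha_s(\ddot n_x))\leq CK$ for $|s-t|\leq1$. Let $0<\tau\leq1/2$. One of the times $t\pm\tau$ lies in $[0,T]$, and Taylor's formula with integral remainder gives
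\[
K_z(\alpha_t(\dot n_x))\leq CK'/\tau+C\tau K .
\]
Let $y\sim x$, and let $\eta$ be a configuration on $\mathsf B(x,R)$ with $\eta(x)=0$ and $\eta(y)=1$. Write $P_\eta$ for the projection onto $\eta$. By Assumption~\ref{ass},
\[
P_{\eta^{x,y}}\,\dot n_x\,P_\eta=a_\eta\,|\eta^{x,y}\rangle\langle\eta|\qquad\text{with }|a_\eta|\geq a .
\]
Hence $S_x^+S_y^-=\sum_\eta a_\eta^{-1}P_{\eta^{x,y}}\,\dot n_x\,P_\eta$. The projections are polynomials in the occupation numbers, so \eqref{e:leibniz} gives
\begin{equation}\label{e:hop}
K_z\big(\alpha_t(S_x^+S_y^-)\big)\leq CK'/\tau+C\tau K .
\end{equation}

\medskip
\noindent\emph{Conclusion.}
By \eqref{e:Y}, \eqref{e:n} and \eqref{e:hop}, there is $C_0\geq1$, independent of $\tau$ and $W$, such that
\[
K\leq\frac{C_0W}\tau+C_0\Big(\frac1{\tau W}+\tau\Big)K .
\]
Take $\tau=1/(4C_0)$ and $W\geq W_0:=16C_0^2$. The coefficient of $K$ on the right is then at most $1/2$. As $K$ is finite, we get $K\leq CW$.

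Let $A,B\in\cA_{x,r}$ have norm at most $1$, with $B$ neutral. Splitting them into even and odd parts, we may assume that they are homogeneous. The operator $B$ is a bounded combination of neutral spin operators multiplied by products of fields $\varphi_y(v)$, with $v$ supported in $[-r,r]$. So \eqref{e:poly}, \eqref{e:Y} and \eqref{e:leibniz} give $K_z(\alpha_t(B))\leq C_rW$. Moreover $\cL_z(\alpha_t(A))\leq|\alpha_t(A)|_zM(z)\leq C_rM(z)$. Therefore
\[
|\omega_t([B,A])|\leq C_rW\,M(x,t).
\]
Since $p>d+1$, we have $\sum_j\langle z-z_j\rangle^{-p}\leq CW$ and $\sum_x\int_0^T\langle(x,t)-z_j\rangle^{-p}\,dt\leq C$. By Cauchy--Schwarz,
\[
\sum_x\int_0^TM(x,t)^2\,dt\leq CW\sum_j\delta_j^2 .
\]
Letting $\delta_j\downarrow\|D_{j-1}-D_j\|_1$ and using \eqref{e:budget} proves \eqref{e:key}.\qed

\end{document}
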